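# The classification of affine diffusions and the nonexistence of rough Wishart processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all affine diffusions on closed convex subsets of $\mathbb R^n$, and all their Volterra analogues with a completely monotone kernel $K$. The state space and covariance are always built from a Euclidean Jordan algebra and one of its representations. The drift must dominate $K(0+)\delta$ for an explicit constant vector $\delta$. For general matrix kernels, we show that a nondegenerate affine Volterra process that is rough in every direction must have state space $\mathbb R_+^q\times\mathbb R^m$. The rough Volterra–Wishart equation, started from a positive definite matrix, has no positive semidefinite solution on any deterministic time interval, whatever its affine drift.

## 1. Introduction

Consider the equation
$$X_t=g_0(t)+\int_0^tK(t-s)\big(b(X_s)\,ds+dM_s\big),\qquad d\langle M\rangle_s=a(X_s)\,ds.\tag{1}$$
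Here $a$ is an affine map from $\mathbb R^n$ to the symmetric matrices $\mathbb S^n$, and $b$ is affine unless stated otherwise. Solutions are weak: on some filtered space, $X$ is continuous and adapted and $M$ is a continuous local martingale. Taking $K\equiv1$ and $g_0$ constant gives the classical affine diffusions.

All kernels are locally square integrable and vanish for $t<0$. They satisfy the standard condition of [4]: for each $T$ there are $c,\gamma>0$ with
$$\int_{-\infty}^T|K(t+h)-K(t)|^2dt\le ch^\gamma,\qquad 0<h\le1.\tag{K}$$
We call $K$ **rough** if $\limsup_{h\downarrow0}h^{-1}\int_0^h|K|^2=\infty$. The main example is $t^{H-1/2}$ with $0<H<1/2$.

To combine rough volatility with stochastic correlation, Aichinger and Desmettre [6] introduced the Volterra–Wishart equation on the positive semidefinite cone $\mathbb S^d_+$:
$$\Sigma_t=\Sigma_0+\int_0^tK(t-s)\Big((\beta+A\Sigma_s+\Sigma_sA^\top)\,ds+\sqrt{\Sigma_s}\,dW_s\,Q+Q^\top dW_s^\top\sqrt{\Sigma_s}\Big).\tag{2}$$
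They solved Merton's problem for horizons below $T_{\rm pos}$, the supremum of the deterministic times up to which $\Sigma$ is almost surely positive definite. They left global existence open. Behind this lies an older question, raised in [15, §12]: which state spaces carry affine processes?

### Previous results

For $K\equiv1$, the admissible coefficients are known on particular state spaces:

- the canonical spaces $\mathbb R_+^q\times\mathbb R^m$ [15];
- $\mathbb S^d_+$ [9, 11] and irreducible symmetric cones [12];
- two-dimensional state spaces [18], and polyhedral and quadratic ones [22].

Compact state spaces admit no diffusion part [20]. The non-symmetric dual Vinberg cone does admit one [12]. To my knowledge there has been no general classification.

For Volterra equations, existence on orthants is proved in [4]. Abi Jaber, Alfonsi and Szulda [2] give sufficient conditions on convex sets. These cover (2) when $\beta\succeq(d-1)K(0+)Q^\top Q$, and the authors remark that unbounded kernels "seem to be ruled out". Günther and Overbeck [19] stress that boundedness and scalar form of the kernel enter only as sufficient conditions.

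### The normal form

We use the terminology of [17]. Take the following data, any of which may have dimension zero:

- a Euclidean Jordan algebra $J$, with unit $e$, cone of squares $J_+$ and inner product $\operatorname{tr}(u\circ u')$;
- a Euclidean space $Y$ and a linear map $\rho$ from $J$ to the symmetric operators on $Y$, with $\rho(u^2)=\rho(u)^2$ and $\rho(e)=I$;
- a nonempty open convex set $\Omega\subset\mathbb R^l$ containing no line;
- an affine family $\Gamma(w)$ of symmetric operators on $Y$ that commute with $\rho(J)$ and are positive definite for $w\in\Omega$.

For $(x,y,w)\in J\times Y\times\Omega$, define $\sigma\in J$ by
$$\langle\sigma,u\rangle=\langle x,u\rangle-\langle\rho(u)y,\Gamma(w)^{-1}y\rangle .$$
Let $C_0$ be the closure of $\{w\in\Omega,\ \sigma\in J_+\}$. It is convex because each $\langle\sigma,u^2\rangle$ is concave. For a covector with $J$-component $u$ and $Y$-component $v$, put
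$$\begin{aligned}a_0[u,v]&=4\langle x,u^2\rangle+4\langle\rho(u)y,v\rangle+\langle\Gamma(w)v,v\rangle\\&=4\langle\sigma,u^2\rangle+|\Gamma^{1/2}v+2\Gamma^{-1/2}\rho(u)y|^2.\end{aligned}\tag{3}$$
This covariance is affine and positive semidefinite on $C_0$. The coordinate $w$ carries no noise.

Let $a\succeq0$ on $C$. We say that $(C,a)$ is of **Jordan type** if, in suitable affine coordinates, $C=C_0\times\mathbb R^m$ and the $C_0$-block of $a$ is $a_0$.

Let the simple ideals of $J$ have units $e_i$, ranks $r_i$ and Peirce constants $d_i$. Define $\delta\in J$ by
$$\delta_J=\sum_i d_i(r_i-1)e_i,\qquad\langle\delta,u\rangle=\langle\delta_J,u\rangle+\operatorname{Tr}\rho(u).$$
We view $\delta$ as a constant vector field in the $x$-directions. Clearly
$$\langle\delta,e\rangle\le0\iff\delta=0\iff Y=0\text{ and }J=\mathbb R^q\text{ for some }q.\tag{4}$$

| State space | $J$ | $Y$ | $\Omega$ | $\delta$ |
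|---|---|---|---|---|
| $\mathbb R^q_+$ | $\mathbb R^q$ | $0$ | point | $0$ |
| solid paraboloid | $\mathbb R$ | $\mathbb R^k$ | point | $k$ |
| dual Vinberg cone | $\mathbb R^2$ | $\mathbb R^2$ | $(0,\infty)$ | $(1,1)$ |
| $\mathbb S^d_+$, $\operatorname{rank}Q=r$ | $\mathbb S^r$ | $\mathbb R^{r\times(d-r)}$ | $\operatorname{int}\mathbb S_+^{d-r}$ | $(d-1)Q^\top Q$ |

### New results

Throughout, $C\subset\mathbb R^n$ is closed and convex with nonempty interior. A *normal* at $p\in\partial C$ is a vector $\nu\ne0$ with $\nu\cdot(x-p)\ge0$ on $C$. We call $a$ **tangent** if $a(p)\nu=0$ for all such $p,\nu$. A vector field $b$ **points inward** if $b(p)\cdot\nu\ge0$ for all such $p,\nu$.

**Theorem 1.** *Let $a$ be affine and positive semidefinite on $C$. Then $a$ is tangent if and only if $(C,a)$ is of Jordan type.*

Call a closed set $S$ a *state space* if it affinely spans $\mathbb R^n$, $a\succeq0$ on $S$, and (1) has an $S$-valued solution on every $[0,T]$ for every constant $g_0\in S$.

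**Theorem 2 (classification).** *Let $K\ne0$ be scalar and completely monotone, for instance $K\equiv1$. Put $k_0=K(0+)\in(0,\infty]$.*

1. *If $S$ is any state space, then $(\overline{\operatorname{conv}}\,S,a)$ is of Jordan type.*
2. *Let $(C,a)$ be of Jordan type and $k_0<\infty$. Then $C$ is a state space if and only if $b-k_0\delta$ points inward.*
3. *Let $(C,a)$ be of Jordan type and $k_0=\infty$. Then $C$ is a state space if and only if $\delta=0$ and $b$ points inward.*

For example, a pointed cone carrying an affine diffusion that is nondegenerate at one point must be a symmetric cone. Nondegeneracy gives $l=0$, and then $C_0$ is a cone only if $Y=0$. The cone over a square carries no affine diffusion with $a\neq 0$. (The example on that cone in the arXiv version of [12] has a covariance that is not positive semidefinite at $(0,0,1)$.)

The next theorem needs only one solution, started in the interior, and assumes no monotonicity of the kernel. Call a square matrix kernel *nondegenerate* if its determinant, formed with the convolution product, does not vanish a.e. on any $(0,\varepsilon)$. By Titchmarsh's theorem this includes every diagonal fractional kernel.

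Choose affine coordinates in which $C=\mathbb R^m\times\mathbb R_+^q\times C'$ with $\dim C'$ minimal. Let $\pi$ be the projection onto the last factor.

**Theorem 3 (rough rigidity).** *Let $a$ be affine and positive definite on $\operatorname{int}C$, and let $K$ be a nondegenerate matrix kernel. Let $b$ be any continuous function of linear growth, and $g_0$ any continuous curve with $g_0(0)\in\operatorname{int}C$. If (1) has a $C$-valued solution on $[0,T]$ for some $T>0$, then*
$$\int_0^h|\pi K(t)|^2dt=O(h)\qquad(h\downarrow0).$$
*In particular, if $\xi^\top K$ is rough for every $\xi\ne0$, then $C$ is affinely equivalent to $\mathbb R^m\times\mathbb R^q_+$.*

**Theorem 4 (Volterra–Wishart).** *Let $d\ge2$ and $Q\ne0$.*

1. *If $K$ is scalar and rough and $\Sigma_0\succ0$, then (2) has no $\mathbb S^d_+$-valued solution on any $[0,T]$, $T>0$. This remains true with any affine drift and any continuous input curve starting at $\Sigma_0$.*
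2. *If $Q$ is invertible, the same holds for every rough nondegenerate operator kernel on $\mathbb S^d$ and every continuous drift of linear growth.*
3. *If $K\neq0$ is scalar, bounded and completely monotone, then $\mathbb S_+^d$ is a state space for (2) if and only if $\beta\succeq(d-1)K(0+)Q^\top Q$.*

Sufficiency in part 3 is due to [2].

Thus $T_{\rm pos}=0$ for every rough kernel, and the main theorem of [6] has an empty range of horizons in the rough case. Giving the entries different Hurst exponents does not help.

Theorem 3 also identifies what remains. On $\mathbb R^m\times\mathbb R^q_+$, every affine positive semidefinite asset covariance has the form $A_0+\sum_{i\le q}x_iA_i$ with $A_i\succeq0$. So nondegenerate, fully rough affine covariance models are factor models, as in [5]. The squared Gaussian models of [1, 13] are not given by an equation of the form (1) and are unaffected.

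The proof of Theorem 1 uses the characteristic function of a cone, following Koecher and Vinberg (see [17, Chapters I and III]). Related constructions of Jordan algebras appear in [14] and, for exponential families, in [10].

## 2. Three standard facts

Write $\mathcal L=\frac12\operatorname{Tr}(aD^2)$. An operator $\mathcal G$ satisfies the *maximum principle* on $S$ at $p$ if $\mathcal G\phi(p)\le0$ for every smooth $\phi$ whose restriction to $S$ has a local maximum at $p$. Subtracting a constant and using a cutoff, we may assume that $\phi$ has compact support and $\phi\le\phi(p)=0$ on $S$.

**(F1)** (Bony [8].) Let $S$ be closed and $V$ a Lipschitz vector field. If $V(p)\cdot(z-p)=0$ whenever $p$ is a nearest point of $S$ to $z$, then the flow of $V$ preserves $S$ in both time directions. Hence $a$ is tangent to $C$ if and only if the flows of all the affine fields $x\mapsto a(x)\xi$ preserve $C$.

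**(F2)** Call $p\in\partial C$ *smooth* if its unit normal is unique. Every normal at a boundary point $p$ lies in the closed convex cone generated by limits of unit normals at smooth points tending to $p$. This is [21, Theorem 25.6] applied to the gauge of $C$. So for continuous coefficients it suffices to check tangency and inwardness at smooth points.

**(F3)** Suppose $A\succeq0$ and $\operatorname{Tr}(AD^2)+b\cdot\nabla$ satisfies the maximum principle on $S$ at $p$. If $\psi$ is smooth and $\psi\ge\psi(p)=0$ on $S$, then $A\nabla\psi(p)=0$. To see this, test with $\lambda\psi^2-\psi$ and let $\lambda\to\infty$.

## 3. Tangency implies Jordan type

Let $a$ be tangent. Write $C=C_0\times\mathbb R^m$, where $C_0$ contains no line. An affine matrix function that is positive semidefinite along a line is constant along it. So $a$ does not depend on the last $m$ coordinates, and its $C_0$-block is tangent to $C_0$. We may therefore assume that $C$ contains no line.

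Let $\mathcal A$ be the space of affine functions on $\mathbb R^n$, and $P$ the cone of those that are nonnegative on $C$. This cone is *proper*: closed, convex and pointed, with nonempty interior. Define a commutative product on $\mathcal A$ by
$$g\circ h=L_gh=\tfrac14\nabla g^\top a\,\nabla h.$$
Let $\mathfrak g$ be the Lie algebra of the group of linear automorphisms of $P$. By positivity of $a$ and (F1),
$$g\circ g\in P\quad\text{and}\quad L_g\in\mathfrak g\qquad\text{for all }g\in\mathcal A.\tag{H}$$

### Step 1. Consequences of (H)

This step holds for any finite-dimensional commutative algebra with a proper cone satisfying (H).

Put $\mathcal N=\{g:L_g=0\}$. For $\mu\in P^*$, the form $\mu(g\circ h)$ is positive semidefinite. By Cauchy–Schwarz, $g\circ g=0$ implies $g\in\mathcal N$.

For $f\in\operatorname{int}P$, let $F(f)=\log\int_{P^*}\exp(-\mu(f))\,d\mu$. By [17, §I.3], $D^2F\succ0$, the map $-DF$ sends $\operatorname{int}P$ onto $\operatorname{int}P^*$, and $F(Uf)=F(f)-\log|\det U|$ for automorphisms $U$ of $P$. Hence $DF(f)[Af]=-\operatorname{Tr}A$ for $A\in\mathfrak g$.

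Fix $f\in\operatorname{int}P$, and put $(\cdot,\cdot)=D^2F(f)$ and $\Theta=-D^3F(f)$. Differentiating the last identity with $A=I$ gives $(f,\cdot)=-DF(f)$, which is strictly positive on $P\setminus\{0\}$. That identity and its first two derivatives now read
$$(f,Af)=\operatorname{Tr}A,\qquad(h,Af)=(f,Ah),\qquad\Theta(Af,h,k)=(Ah,k)+(h,Ak).\tag{5}$$
In particular,
$$A\in\mathfrak g\text{ and }Af=0\quad\Longrightarrow\quad A\text{ is skew-symmetric}.\tag{6}$$
Taking $A=L_g$ gives
$$(h,L_fg)=(f,g\circ h).\tag{7}$$
So $L_f$ is symmetric and positive semidefinite, with kernel $\mathcal N$.

Since $f$ was arbitrary, continuity shows that $L_g$ has nonnegative real spectrum for every $g\in P$. Thus $\tau(g)=\operatorname{Tr}L_g$ defines an element of $P^*$. Moreover,
$$g\in P\text{ and }\tau(g)=0\quad\Longrightarrow\quad g\in\mathcal N.\tag{8}$$
Indeed, $L_g$ is then nilpotent. For $\mu\in P^*$, the polynomial $t\mapsto\mu(\exp(tL_g)g)$ is nonnegative on $\mathbb R$, and so is its derivative $\mu(\exp(tL_g)(g\circ g))$. Such a polynomial is constant. Hence $g\circ g=0$.

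Finally, *if $\mathcal N=0$, then $\mathcal A$ has a unit in $\operatorname{int}P$.* By (8) we have $\tau\in\operatorname{int}P^*$, so we can choose $f$ with $-DF(f)=\tau$. Then
$$(f,g)=\tau(g)=(f,f\circ g)=(f\circ f,g)\qquad\text{for all }g.$$
The symmetric operator $L_f-I\in\mathfrak g$ therefore kills $f$, and it vanishes by (6).

### Step 2. The choice of $f$

Let $B=\{\mu\in P^*:\mu|_{\mathcal N}=0\}$, and let $\mathcal I\supset\mathcal N$ be the common kernel of the elements of $B$. Each $\exp(tL_g)$ preserves $P$ and $\mathcal N$, hence also $\mathcal I$. So $\mathcal I$ is an ideal.

Since $\tau\in B$, (8) gives $g\circ g\in\mathcal N$ for $g\in\mathcal I$. By polarization, $\mathcal I\circ\mathcal I\subset\mathcal N$.

Let $\bar P$ be the closure of the image of $P$ in $\mathcal A/\mathcal I$. Its dual cone is $B$, which is pointed and spans $(\mathcal A/\mathcal I)^*$. So $\bar P$ is proper, and the quotient satisfies (H).

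For $f\in\operatorname{int}P$ we have $\mathcal A=\operatorname{Ran}L_f\oplus\mathcal N$, so $L_f$ is invertible on the quotient. Hence no nonzero element annihilates the quotient, and by Step 1 the quotient has a unit in $\operatorname{int}\bar P$. From now on, $f\in\operatorname{int}P$ is a lift of this unit. If the quotient is zero, $f$ is arbitrary.

### Step 3. The multiplication table

Decompose orthogonally
$$\mathcal A=J\oplus Y\oplus\mathcal N,\qquad\mathcal I=Y\oplus\mathcal N.$$
The operator $L_f$ preserves the summands. It is the identity on $J$ and positive definite on $Y$. For $v\in Y$, (5) gives $(f,L_fv)=\tau(v)=0$, so $f\perp Y$. Write $f=e+n_0$ with $e\in J$ and $n_0\in\mathcal N$. Then $L_e=L_f$.

Let $g,h,k$ be eigenvectors of $L_f$, with eigenvalues $\lambda_g,\lambda_h,\lambda_k$. By (5),
$$\lambda_g\Theta(g,h,k)=(g\circ h,k)+(h,g\circ k).$$
Combining the three permutations gives
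$$2(g\circ h,k)=(\lambda_g+\lambda_h-\lambda_k)\,\Theta(g,h,k).\tag{9}$$
If $v\in Y$ is an eigenvector with eigenvalue $\lambda$, then
$$0<2\lambda(v,v)=\Theta(e,v,v),\qquad0=2(v\circ v,e)=(2\lambda-1)\Theta(e,v,v).$$
So $L_e=\frac12I$ on $Y$.

Let $u,u'\in J$, $v\in Y$ and $n\in\mathcal N$. Since $(n\circ u,v)=0$, (9) gives $\Theta(n,u,v)=0$ and then $(u\circ v,n)=0$. Thus $J\circ Y\subset Y$. Since $(u\circ v,u')=0$, (9) likewise gives $(u\circ u',v)=0$.

The $\mathcal N$-component of $u\circ u$ is $n'=\lim_{t\to\infty}\exp(-tL_e)(u\circ u)$, which lies in $P$. By (7) and (9),
$$(f,n')=(f,u\circ u)-(e,u\circ u)=(u,u)-(u,u)=0.$$
Hence $n'=0$. We have proved
$$J\circ J\subset J,\qquad J\circ Y\subset Y,\qquad Y\circ Y\subset\mathcal N.$$
By (9), $L_u$ is symmetric for every $u\in J$.

### Step 4. The Jordan identities

For $u,u'\in J$, the commutator $A=[L_u,L_{u'}]\in\mathfrak g$ kills $f$ and has trace zero. So $\exp(tA)$ fixes $f$ and preserves $F$, hence also $(\cdot,\cdot)$ and $\Theta$. It preserves $J$, so by (9) it is an automorphism of $J$. Thus $A$ is a derivation of $J$.

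Read as an identity in $u'$, the equation $A(u^2)=2u\circ Au$ says that
$$3L_uL_{u^2}=L_{u\circ u^2}+2L_u^3\quad\text{on }J.$$
The right side is symmetric, so $L_u$ and $L_{u^2}$ commute on $J$. Therefore $J$ is a Euclidean Jordan algebra with unit $e$.

For $u\in J$ and $v\in Y$, the operator $[L_u,L_v]+L_{u\circ v}\in\mathfrak g$ kills $f$, so it is skew. It maps $J\to Y\to\mathcal N\to0$, so it is also nilpotent. It is therefore zero. Put $\rho(u)=2L_u|_Y$. Applying this zero operator to $u$ and to $v'\in Y$ gives
$$\rho(u^2)=\rho(u)^2,\qquad(\rho(u)v)\circ v'=v\circ(\rho(u)v').\tag{10}$$

### Step 5. Recovering $C$ and $a$

Give $J$ its trace inner product, and keep $(\cdot,\cdot)$ on $Y$. Define affine coordinates of a point $p$ by $\langle x,u\rangle=u(p)$ for $u\in J$ and $\langle y,v\rangle=v(p)$ for $v\in Y$. Let $w$ list the values at $p$ of a basis of a complement of the constants in $\mathcal N$. Let $\Omega$ be the $w$-projection of $\operatorname{int}C$, and set
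$$\langle\Gamma(w)v,v'\rangle=4(v\circ v')(w).$$
By (10), $\Gamma$ commutes with $\rho(J)$. It is positive definite on $\Omega$, because $v\circ v\in P\setminus\{0\}$ for $v\ne0$. The multiplication table now says exactly that $a=a_0$.

Fix $w\in\Omega$. The flow of $a\nabla v$ is
$$\langle\dot x,u\rangle=2\langle\rho(u)y,v\rangle,\qquad\dot y=\Gamma(w)v,\qquad\dot w=0.$$
It preserves $C$ and $\sigma$, and for suitable $v$ it moves $y$ to $0$. Hence $(x,y,w)\in C$ if and only if $(\sigma,0,w)\in C$.

If $(\sigma,0,w)\in C$, then $\langle\sigma,u^2\rangle\ge0$ for all $u$, so $\sigma\in J_+$.

Conversely, let $\sigma\in J_+$ and $g=u+v+n\in P$. The limits
$$u=\lim_{t\to\infty}\exp(t(L_e-I))g,\qquad n=\lim_{t\to\infty}\exp(-tL_e)g$$
lie in $P$. So $L_u$ has nonnegative spectrum, which gives $u\in J_+$. Therefore $g(\sigma,0,w)=\langle\sigma,u\rangle+n(w)\ge0$. As $g\in P$ was arbitrary, $(\sigma,0,w)\in C$.

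Since $C$ is the closure of its interior, $C=C_0$. Also $\Omega$ contains no line, because $\{(0,0)\}\times\Omega\subset C$. This proves the "only if" part of Theorem 1. ∎

## 4. The admissible drifts

**Lemma 5.** *Let $(C,a)$ be of Jordan type and let $b$ be continuous. Then $\mathcal L+b\cdot\nabla$ satisfies the maximum principle on $C$ if and only if $b-\delta$ points inward. Moreover,*
$$(\mathcal L+\delta\cdot\nabla)\det\sigma=0\quad\text{on }C\cap\{w\in\Omega\}.\tag{11}$$

Taking $b=\delta$ and using (F3) gives the "if" part of Theorem 1.

*Proof.* We first prove the maximum principle for $\mathcal G=\mathcal L+\delta\cdot\nabla$.

Suppose $m=0$. Then $\mathcal G$ acts within each slice $\{w=\text{const}\}$. For $w\in\Omega$, use the coordinates $(\sigma,y)$, in which the slice is $J_+\times Y$. Formula (3) and the identity $\mathcal L\langle\sigma,u\rangle=-\operatorname{Tr}\rho(u)$ give
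$$\mathcal G=2\operatorname{Tr}(L_\sigma D_\sigma^2)+\delta_J\cdot\nabla_\sigma+\tfrac12\operatorname{Tr}(\Gamma D_y^2).$$

Write $\sigma=\sum\lambda_i\epsilon_i$ in a Jordan frame, with off-diagonal Peirce spaces $J_{ij}$. Then $L_\sigma=(\lambda_i+\lambda_j)/2$ on $J_{ij}$, and $\delta_J=\sum_{i<j}(\dim J_{ij})(\epsilon_i+\epsilon_j)$. So the $\sigma$-part of $\mathcal G\phi$ equals
$$\sum_i2\lambda_iD^2\phi[\epsilon_i,\epsilon_i]+\sum_{i<j}\sum_z\Big\{(\lambda_i+\lambda_j)D^2\phi[z,z]+D\phi[\epsilon_i+\epsilon_j]\Big\},$$
where $z$ runs through an orthonormal basis of $J_{ij}$. Each brace is the second derivative at $t=0$ of $\phi$ along the curve
$$\sigma+t\sqrt{\lambda_i+\lambda_j}\,z+\tfrac12t^2(\epsilon_i+\epsilon_j).$$
Since $z^2=\frac12(\epsilon_i+\epsilon_j)$, the elements $\epsilon_i,\epsilon_j,z$ span a copy of $\mathbb S^2$. In this copy the curve has nonnegative diagonal and determinant $\lambda_i\lambda_j+t^4/4$. So it stays in $J_+$.

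Every term of $\mathcal G\phi$ is therefore nonpositive at a local maximum on the slice. For $\phi=\det\sigma$ every term vanishes, which proves (11).

Now let $\phi$ have a local maximum at a point $p$ with $w\in\partial\Omega$. Subtract $|\cdot-p|^4$ to make it strict. Take interior points $p_j\to p$, and maximize $\phi$ over the slice through $p_j$ within a small fixed closed ball around $p$. The maximizers tend to $p$, so $\mathcal G\phi(p)\le0$ by continuity.

If $m>0$, let $\phi$ have a local maximum at $(p_0,z_0)\in C_0\times\mathbb R^m$. At this point write
$$a=\begin{pmatrix}a_0&a_0\Lambda^\top\\ \Lambda a_0&\Lambda a_0\Lambda^\top+R\end{pmatrix},\qquad R\succeq0.$$
Apply the case $m=0$ to $p\mapsto\phi(p,z_0+\Lambda(p-p_0))$, and use $\nabla_z\phi=0$ and $D_z^2\phi\preceq0$. This gives $\mathcal G\phi\le0$.

At a local maximum, $-\nabla\phi$ is zero or a normal. So adding an inward field to $\mathcal G$ preserves the maximum principle.

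For the converse, by (F2) it suffices to consider a smooth boundary point.

- If $w\in\Omega$, each vanishing $\lambda_i$ gives a normal $\nabla\langle\sigma,\epsilon_i\rangle$, so exactly one $\lambda_i$ vanishes. Then $\nabla\det\sigma$ is the normal. Testing with $-\det\sigma$ and using (11) gives $(b-\delta)\cdot\nabla\det\sigma\ge0$.
- If $w\in\partial\Omega$, the normal is the gradient of an affine function $\ell(w)$ supporting $\Omega$. Since $\mathcal G\ell=0$, testing with $-\ell$ gives $(b-\delta)\cdot\nabla\ell\ge0$. ∎

## 5. Proof of Theorem 2

For later use we allow an $n\times n'$ kernel $\kappa$ and consider
$$X=G+\kappa*dZ,\qquad dZ=b(X)\,dt+dM,\qquad d\langle M\rangle=a(X)\,dt.\tag{12}$$
Here $a:\mathbb R^n\to\mathbb S^{n'}$ is affine and $b$ is continuous with linear growth. For a linear map $\pi$, put
$$k_1(h)=\int_0^h|\pi\kappa|,\qquad k_2(h)=\int_0^h|\pi\kappa|^2.$$
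Note that $k_1^2\le hk_2$.

**Lemma 6.** *Along a sequence $h\downarrow0$, let $X^h$ solve (12) on $[0,h]$ with an $\mathcal F_0$-measurable input $G^h$. Suppose $G^h\to p$ uniformly in time and in the sample point. Then*
$$\pi\big(X^h_h-G^h(h)\big)=\int_0^h\pi\kappa\,b(p)\,dt+R+\Delta,$$
*where $\|R\|_{L^4}=o(k_1)$, $\mathbb E\Delta=0$, $\|\Delta\|_{L^4}=O(\sqrt{k_2})$, and*
$$\mathbb E\Delta\Delta^\top=\int_0^h\pi\kappa\,a(p)(\pi\kappa)^\top dt+o(k_2).$$

*Proof.* Let $\zeta$ be the exit time of $X^h$ from a large ball, and put $m=\sup_t\|X^h_t1_{t<\zeta}\|_{L^4}$. The Burkholder and Minkowski inequalities give
$$m\le c+c\|\kappa\|_{L^2(0,h)}(1+m),$$
with $c$ independent of $h$ and of the ball. So the fourth moments are uniformly bounded for small $h$.

The same inequalities then give $\sup_t\|X_t^h-p\|_{L^4}\to0$. Hence $b(X^h_t)\to b(p)$ and $a(X^h_t)\to a(p)$ in $L^4$, uniformly in $t$. Take $\Delta=\int_0^h\pi\kappa(h-s)\,dM_s$. The estimates follow from these inequalities and Itô's isometry. ∎

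**Necessity.** Let $S$ be a state space, and start a solution at $p\in S$. For a test function with $\phi\le\phi(p)=0$ on $S$, Lemma 6 and Taylor's formula give
$$0\ge\mathbb E\phi(X_h)=\big(b\cdot\nabla\phi(p)+o(1)\big)\int_0^hK+\big(\mathcal L\phi(p)+o(1)\big)\int_0^hK^2.$$
The ratio $\int_0^hK^2/\int_0^hK$ tends to $k_0$. So $\mathcal L+k_0^{-1}b\cdot\nabla$ satisfies the maximum principle on $S$, where $1/\infty=0$.

If $p$ is a nearest point of $S$ to $z$, apply (F3) with $\psi=|\cdot-z|^2-|p-z|^2$ to get $a(p)(p-z)=0$. By (F1), the flows of the fields $a(\cdot)\xi$ preserve $S$. Being affine, they preserve $\overline{\operatorname{conv}}\,S$. Theorem 1 now gives part 1.

If $S=C$, Lemma 5 shows that $k_0^{-1}b-\delta$ points inward. This is the necessity in part 2.

If $k_0=\infty$, then $-\delta$ points inward. The function $\langle x,e\rangle$ is nonnegative on $C$ and vanishes at the points with $x=0$, $y=0$. So $\langle\delta,e\rangle\le0$, and $\delta=0$ by (4). Also, for affine $\ell\ge\ell(p)=0$ on $C$, Lemma 6 gives
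$$0\le\mathbb E\ell(X_h)=\big(b(p)\cdot\nabla\ell+o(1)\big)\int_0^hK.$$
So $b$ points inward.

**Sufficiency.** We use two known results.

- A diffusion operator with continuous coefficients of linear growth that satisfies the maximum principle on $C$ has a $C$-valued weak solution from every point of $C$ ([16, Theorem 4.5.4]; see also [3]).
- Let $K\ne0$ be completely monotone and satisfy (K). Suppose that $d\xi=\lambda b(\xi)\,dt+\lambda a(\xi)^{1/2}dW$ has a $C$-valued weak solution from every point, for $\lambda=k_0$ if $k_0<\infty$ and for all $\lambda>0$ otherwise. Then (1) has a $C$-valued solution on every $[0,T]$ for every constant $g_0\in C$. This is the main invariance theorem of [2], which builds on [7].

The generator of this SDE is $\lambda^2(\mathcal L+\lambda^{-1}b\cdot\nabla)$. Under the conditions of part 2 or part 3, it satisfies the maximum principle for the required $\lambda$, by Lemma 5. ∎

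## 6. From one solution to a boundary condition

A single solution started in the interior gives no direct information about the boundary. We steer it towards the boundary by an equivalent change of measure, and release it just before it arrives.

**Proposition 7.** *Let $X$ be a $C$-valued solution of (12) on $[0,T]$ with deterministic continuous input $g_0$, and let $a\succ0$ on $\operatorname{int}C$. Let $\theta$ be bounded and deterministic. Suppose that the path $\chi=g_0+\kappa*\theta$ lies in $\operatorname{int}C$ on $[0,t_*)$, where $0<t_*\le T$, and put $p=\chi(t_*)$. Suppose that along a sequence $h\downarrow0$,*
$$\frac{k_2(h)}h\to\infty,\qquad\frac1{k_2(h)}\int_0^h\pi\kappa\,a(p)(\pi\kappa)^\top dt\to\hat a.$$
*Then $\operatorname{Tr}(\hat aD^2)$ satisfies the maximum principle on $\pi C$ at $\pi p$.*

*Proof.* **Steering.** Fix $t_0\in(0,t_*)$. For $t\in[t_0,t_*]$ put
$$G(t)=g_0(t)+\int_0^{t_0}\kappa(t-s)\,dZ_s,\qquad G^\theta(t)=g_0(t)+\int_0^{t_0}\kappa(t-s)\theta(s)\,ds.$$
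By (K), $G$ has a continuous $\mathcal F_{t_0}$-measurable version. We claim that for every $\varepsilon>0$,
$$\mathbb P\Big(\sup_{[t_0,t_*]}|G-G^\theta|\le\varepsilon\Big)>0.\tag{13}$$

We may assume that the closed $\varepsilon$-neighbourhood of $\chi([0,t_0])$ lies in $\operatorname{int}C$. Let $U_t=Z_t-Z_0-\int_0^t\theta$ and
$$\zeta=t_0\wedge\inf\{t:|X_t-\chi(t)|\ge\varepsilon\text{ or }|U_t|\ge1\}.$$
Up to $\zeta$, the processes $U$, $b(X)$, $a(X)$ and $a(X)^{-1}$ are bounded. For each $\lambda>0$, Girsanov's theorem therefore gives $\mathbb P_\lambda\sim\mathbb P$ under which
$$dU=-\lambda U\,dt+dN\quad\text{on }[0,\zeta].$$
Here $N$ is a continuous martingale stopped at $\zeta$, with $d\langle N\rangle\preceq cI\,dt$ and $c$ independent of $\lambda$.

Put $V_t=\int_0^t\exp(-\lambda(t-s))\,dN_s$, so that $V=U$ on $[0,\zeta]$. Put $\omega_\lambda(t)=\lambda\exp(-\lambda t)$. The stochastic Fubini theorem gives
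$$R:=\kappa*dV=\kappa_\lambda*dN,\qquad\kappa_\lambda=\kappa-\kappa*\omega_\lambda.$$

As $\lambda\to\infty$, we have $\kappa_\lambda\to0$ in $L^2(0,T)$, so $\mathbb E_\lambda|R_t|^2\to0$ for each $t$. By Young's inequality, the kernels $\kappa_\lambda$ satisfy (K) uniformly in $\lambda$. The Burkholder inequality and Kolmogorov's criterion then show that the laws of $R$ are tight in $C([0,T])$. Thus $\sup|R|\to0$ in $\mathbb P_\lambda$-probability. The same argument with the constant kernel $I$ gives $\sup|V|\to0$.

Since $R=X-\chi$ on $[0,\zeta]$, it follows that $\mathbb P_\lambda(\zeta=t_0)\to1$. On that event, for $t\ge t_0$,
$$G(t)-G^\theta(t)=R_t+(\kappa*\omega_\lambda)(t-t_0)\,V_{t_0}.$$
We have $\mathbb E_\lambda|V_{t_0}|^2=O(1/\lambda)$. Splitting $\kappa$ into a bounded part and a part of small $L^2$ norm shows that $\|\kappa*\omega_\lambda\|_\infty=o(\sqrt\lambda)$ on $[0,T]$. So the event in (13) has $\mathbb P_\lambda$-probability tending to one. Equivalence of the measures proves (13).

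**Release.** Take $t_0=t_*-h$ and $\varepsilon=h$, and condition $\mathbb P$ on the event in (13). This event lies in $\mathcal F_{t_0}$. So under the conditioned measure, $X_{t_0+\cdot}$ is a $C$-valued solution of (12) on $[0,h]$ with input $G(t_0+\cdot)$.

Since $G^\theta(t)=\chi(t)-\int_{t_0}^t\kappa(t-s)\theta(s)\,ds$, these inputs tend uniformly to $p$. Moreover,
$$|\pi(G(t_*)-p)|=O(h+k_1)=o(k_2),$$
because $k_1\le\sqrt{hk_2}$ and $h=o(k_2)$. By Lemma 6, $\pi X_{t_*}-\pi p$ equals $\Delta$ up to an error of $L^4$ norm $o(k_2)$. For a test function with $\phi\le\phi(\pi p)=0$ on $\pi C$, Taylor's formula under the conditioned measure gives
$$0\ge\mathbb E\phi(\pi X_{t_*})=\tfrac12k_2\big(\operatorname{Tr}(\hat aD^2\phi(\pi p))+o(1)\big).\qquad∎$$

**Lemma 8.** *If $K$ is nondegenerate, every continuous path on $[0,T]$ that vanishes at $0$ is a uniform limit of paths $K*\theta$ with $\theta$ continuous.*

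*Proof.* Suppose a finite vector measure on $(0,T]$ annihilates all the paths $K*\theta$. Let $\mu$ be its image under $t\mapsto T-t$. Then $\mu^\top*K=0$ a.e. on $[0,T]$. Convolving with the adjugate of $K$ gives $\mu*\det K=0$ a.e. on $[0,T]$.

By Titchmarsh's theorem, the infima of supports add under convolution. So $\mu=0$ on $[0,T)$. The Hahn–Banach theorem finishes the proof. ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Suppose that $\pi K$ is rough, and choose a sequence $h\downarrow0$ with $k_2(h)/h\to\infty$. Along a subsequence, the affine maps
$$x\longmapsto\frac1{k_2(h)}\int_0^h\pi K\,a(x)(\pi K)^\top dt$$
converge to an affine map $\hat a$ that is positive semidefinite on $C$.

Write $g_0(0)=(z_0,x_0')$ with $x'_0\in C'$, and put $a'=\hat a(z_0,\cdot)$. Since $a(g_0(0))\succ0$, we have $\operatorname{Tr}a'(x_0')>0$.

Let $p'\in\partial C'$ and $p=(z_0,p')$. The path
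$$t\longmapsto g_0(0)+\frac{2t}T\big(p-g_0(0)\big)$$
lies in $\operatorname{int}C$ for $t<T/2$ and outside $C$ for $t>T/2$. By Lemma 8 it is a uniform limit of paths $g_0+K*\theta_i$. The points $p_i$ at which these paths first hit $\partial C$ converge to $p$. Since $z_0$ is an interior point of $\mathbb R^m\times\mathbb R^q_+$, we have $\pi p_i\in\partial C'$ for large $i$. By Proposition 7,
$$\operatorname{Tr}(\hat a(p_i)D^2)\text{ satisfies the maximum principle on }C'\text{ at }\pi p_i.\tag{14}$$

By (F3), $\hat a(p_i)$ kills the normals at $\pi p_i$. If $p'$ is smooth, these unit normals converge to the unit normal at $p'$. By (F2), $a'$ is tangent to $C'$. So $(C',a')$ is of Jordan type, by Theorem 1. By minimality $C'$ contains no line, and $J\ne0$ because $a'\ne0$.

Let $\epsilon\in J$ be a primitive idempotent, and take $p'=(e-\epsilon,0,w)$ with $w\in\Omega$. Near $p'$, the function $\det\sigma$ is nonnegative on $C'$ and zero on $\partial C'$. Apply (14) to $-\det\sigma$, let $i\to\infty$, and use (11):
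$$0\le\tfrac12\operatorname{Tr}(a'D^2\det\sigma)(p')=-\delta\cdot\nabla\det\sigma(p')=-\langle\delta,\epsilon\rangle.$$
Summing over a Jordan frame gives $\langle\delta,e\rangle\le0$. By (4), $C'\cong\mathbb R_+^{q'}\times\overline\Omega$ with $q'\ge1$. This contradicts the minimality of $\dim C'$. ∎

**Proof of Theorem 4.** The covariance of (2) is $a(\Sigma)[u]=4\operatorname{tr}(\Sigma uQ^\top Qu)$. After a congruence we may assume $Q^\top Q=\operatorname{diag}(I_r,0)$ with $r\ge1$. Write
$$\Sigma=\begin{pmatrix}x&y\\y^\top&w\end{pmatrix},\qquad x\in\mathbb S^r.$$
Then $a$ has the form (3), with $\rho(u)y=uy$, $\Gamma(w)v=vw$ and $\sigma=x-yw^{-1}y^\top$. Hence $\delta=((r-1)+(d-r))I_r$, which as a matrix in $\mathbb S^d$ is $(d-1)Q^\top Q$.

*Part 3.* The field $A\Sigma+\Sigma A^\top$ is orthogonal to every normal. A constant field points inward exactly when it is positive semidefinite. Now apply Theorem 2.

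*Part 2.* Here $a\succ0$ on the interior. For $d\ge2$, the cone $\mathbb S^d_+$ contains no line and has no face of codimension one. So $\pi=I$, and Theorem 3 applies.

*Part 1.* Suppose a solution exists, with input $g_0$ and drift $b(\Sigma)=b_0+B\Sigma$. The martingale $M$ takes values in the subspace $E=\{w=0\}$. By (3), its covariance is positive definite on $E$ when $\Sigma\succ0$.

Let $\kappa$ and $\xi$ solve the linear Volterra equations
$$\kappa=KI+K*B\kappa,\qquad\xi=g_0+K*b(\xi).$$
Stochastic Fubini and uniqueness for linear Volterra equations give $\Sigma=\xi+\kappa*dM$. By Young's inequality, $\kappa$ satisfies (K) and
$$\|\kappa-KI\|_{L^2(0,h)}=o\big(\|K\|_{L^2(0,h)}\big).$$
So Proposition 7 applies with kernel $\kappa|_E$, zero drift and $\pi=I$, and $\hat a$ is a positive multiple of $a(p)$. It shows that $\mathcal L$ satisfies the maximum principle at the first boundary point of any path $\chi=\xi+\kappa*\theta$ with $\theta$ bounded and $E$-valued. Such a path solves
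$$\chi=g_0+K*b(\chi)+K*\theta.$$

Let $E_{11}\in E$ be the first matrix unit. Choose $\lambda>0$ so that $p=\Sigma_0-\lambda E_{11}\in\partial\mathbb S^d_+$. A rough scalar kernel is nondegenerate. So for small $\eta>0$, Lemma 8 gives an $E$-valued $\theta$ with
$$|(K*\theta)(t)+(2\lambda t/\eta)E_{11}|\le\eta\quad\text{on }[0,\eta].$$
As $\eta\to0$, the corresponding paths are uniformly bounded on $[0,\eta]$, because $\int_0^\eta|K|\to0$. Hence $\chi(\eta t)\to\Sigma_0-2\lambda tE_{11}$ uniformly in $t\in[0,1]$. Their first boundary points therefore converge to $p$.

At $p$, the block $w$ is positive definite and $\sigma$ has corank one. Testing with $-\det\sigma$ at the hitting points and passing to the limit gives $\mathcal L\det\sigma(p)\ge0$. But (11) gives
$$\mathcal L\det\sigma(p)=-(d-1)\operatorname{tr}(\operatorname{adj}\sigma)<0.$$
This contradiction completes the proof. ∎
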